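\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\nO}{n_{\partial\Omega}}

\title{A short proof of well-posedness for the Mullins--Sekerka problem with ninety-degree boundary contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels, Rauchecker and Wilke that the Mullins--Sekerka problem with ninety-degree contact angle is locally well-posed in an $L_p$--$L_q$ setting. In suitable coordinates both conditions at the wall become homogeneous Neumann conditions. The linearization is then a small perturbation of $2(1-\Delta_\Sigma)^{3/2}$, where $\Delta_\Sigma$ is the Neumann Laplacian of the reference surface, and maximal regularity follows from the theorem of Da Prato and Grisvard. The argument covers all $p>3$ and $3/2<q<2$. It also gives exponential convergence to flat equilibria in a cylindrical container.
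\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded smooth domain, split into two connected phases $\Omega^\pm(t)$ by a compact hypersurface $\Gamma(t)$ with $\Gamma(t)\cap\partial\Omega=\partial\Gamma(t)$. The Mullins--Sekerka problem with ninety-degree contact asks for $\Gamma(t)$ and a potential $\mu$ such that $\Gamma(0)=\Gamma_0$ and
\begin{subequations}\label{MS}
\begin{align}
V_\Gamma&=-\jump{n_\Gamma\cdot\nabla\mu} &&\text{on }\Gamma(t),\label{MSa}\\
\mu&=H_\Gamma &&\text{on }\Gamma(t),\label{MSb}\\
\Delta\mu&=0 &&\text{in }\Omega\setminus\Gamma(t),\label{MSc}\\
\nO\cdot\nabla\mu&=0 &&\text{on }\partial\Omega,\label{MSd}\\
\nO\cdot n_\Gamma&=0 &&\text{on }\partial\Gamma(t).\label{MSe}
\end{align}
\end{subequations}
The unit normal $n_\Gamma$ points into $\Omega^-(t)$, $V_\Gamma$ is the normal velocity, and $\jump f$ is the trace of $f$ from $\Omega^-(t)$ minus its trace from $\Omega^+(t)$. We take $H_\Gamma=-\operatorname{div}_\Gamma n_\Gamma$, as in \cite[Section 6]{ARW} and \cite{GR}. With this sign the flow decreases the area of the interface. It preserves the volume of each phase.

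We describe $\Gamma(t)$ by a height function $h$ over a smooth reference surface $\Sigma$ which meets $\partial\Omega$ orthogonally and splits $\Omega$ into phases $\Omega^\pm$. We look for $h$ in
\[
\E(T):=W^1_p(0,T;X_0)\cap L_p(0,T;X_1),\qquad X_0:=W^{1-1/q}_q(\Sigma),\quad X_1:=W^{4-1/q}_q(\Sigma).
\]
The space of initial values of such functions is $X_\gamma:=B^{4-1/q-3/p}_{qp}(\Sigma)$.

For closed interfaces the reduction of \eqref{MS} to a quasilinear parabolic equation of third order is carried out by Escher and Simonett \cite{ES}; see \cite{AW} for Sobolev spaces. With boundary contact, Abels, Rauchecker and Wilke \cite[Theorem 5.1]{ARW} proved local existence and uniqueness in $\E(T)$ for small compatible data in $X_\gamma$, when $6\le p<\infty$ and $2p/(p+1)<q<2$. The later papers \cite{GR,RW} build on their linear theory, and we know of no other proof. They use the coordinates of Vogel \cite{Vogel}, in which \eqref{MSe} is nonlinear. This leads to a linear problem with inhomogeneous data on $\partial\Sigma$, which lie in an anisotropic Triebel--Lizorkin space. They solve it by means of model problems on flat and bent half spaces, parameter-dependent norms and a localization.

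Two observations make these steps unnecessary. First, there are coordinates in which \eqref{MSd} and \eqref{MSe} are both linear, homogeneous and independent of $h$. Second, on the cylinder $\Sigma\times\R_+$ the Dirichlet-to-Neumann map of $1-\Delta$, with a Neumann condition on the wall, is exactly $\Lambda=(1-\Delta_\Sigma)^{1/2}$. One comparison with this cylinder, along all of $\Sigma$ at once, shows that the linearization is close to $2\Lambda^3$. We obtain the theorem for
\begin{equation}\label{pq}
3<p<\infty,\qquad 3/2<q<2,
\end{equation}
and in arbitrary coordinates, including those of \cite{ARW}; see Theorem \ref{main}. The linear theory of \cite{ARW} for inhomogeneous angle data is neither used nor reproved.

Several ingredients have earlier sources. Stahl \cite{Stahl} used the flow of a vector field tangent to the wall to turn orthogonal contact into a homogeneous Neumann condition for the mean curvature flow, and Lemma \ref{coord} is a variant of his construction. Even reflection at the wall, and the choice $q<2$ to avoid further compatibility conditions, are taken from \cite{ARW}; see \cite{ABZ} for such a reflection in water wave theory. The link between square roots and Dirichlet-to-Neumann maps is classical, and \cite{ARW} uses it on the half space.

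\textbf{Outline of this paper.} Section 2 states the general results that we quote. Section 3 constructs the coordinates, and Section 4 proves maximal regularity. The main theorem is in Section 5, and Section 6 treats stability. Two appendices contain an elliptic problem and the passage between coordinate systems.

\section{Preliminaries and Function Spaces}

Condition \eqref{pq} is assumed throughout. We put
\[
Y:=W^{2-1/q}_q(\Sigma),\qquad Z:=W^{3-1/q}_q(\Sigma).
\]
Then $\E(T)\into C([0,T];X_\gamma)$ and $X_\gamma\into Z\into C^1(\Sigma)\cap W^2_2(\Sigma)$. The outer conormal of $\Sigma$ is $\nu=\nO|_{\partial\Sigma}$. We write $X_1^N$ and $X_\gamma^N$ for the subspaces of $X_1$ and $X_\gamma$ defined by $\partial_\nu h=0$. Spaces are complexified where spectral theory is used.

\subsection{Products}

By a \emph{coefficient} we mean an expression $c[h](x)=c(x,h(x),\nabla_\Sigma h(x))$ with a smooth scalar or tensor-valued function $c$. If $c$ is defined only on an open set, we keep its argument in a compact subset and cut $c$ off.

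\begin{lemma}\label{prod}
\textup{(i)} Multiplication is bounded $Y\times Y\to Y$ and $Y\times X_0\to X_0$. The map $h\mapsto c[h]$ is Lipschitz from bounded subsets of $Z$ to $Y$.

\textup{(ii)} Let $c$ also depend smoothly on a variable $r$ in a compact interval $I$. Then multiplication by $c[h]$ is a bounded operator on $L_q(\Sigma\times I)$ and on $W^1_q(\Sigma\times I)$. This operator is a Lipschitz function of $h$ on bounded subsets of $Z$.
\end{lemma}

\begin{proof}
(i) The spaces $Y$ and $X_0$ are the trace spaces of $W^2_q$ and $W^1_q$ on $\Sigma\times(0,1)$, with bounded linear extension operators. Since $2q>n$, the inequalities of Sobolev and H\"older show that $W^2_q$ multiplies itself and $W^1_q$, and that composition with a smooth function is Lipschitz on bounded subsets of $W^2_q$. Now take traces.

(ii) The function $c[h]$ is bounded, and $|\nabla c[h]|\le C(1+|\nabla_\Sigma^2h|)\in L_2(\Sigma)$ uniformly in $r$. As $\dim\Sigma\le2$, we have for almost every $r$
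\[
|u(\cdot,r)\nabla c[h](\cdot,r)|_{L_q(\Sigma)}\le C|u(\cdot,r)|_{L_{2q/(2-q)}(\Sigma)}\le C|u(\cdot,r)|_{W^1_q(\Sigma)} .
\]
Integration in $r$ gives boundedness. The Lipschitz estimate follows in the same way from $|c[h]-c[k]|\le C|h-k|_{C^1}$ and
\[
|\nabla(c[h]-c[k])|\le C|h-k|_{C^1}(1+|\nabla_\Sigma^2h|)+C|\nabla_\Sigma^2(h-k)|.\qedhere
\]
\end{proof}

\subsection{The Neumann Laplacian}

We use three classical facts. Where the references treat smooth domains, the statements carry over to $\Sigma$ by charts.

\begin{itemize}
\item[(N1)] The operator $1-\Delta_\Sigma$ in $L_q(\Sigma)$, with domain $\{h\in W^2_q(\Sigma):\partial_\nu h=0\}$, is invertible and sectorial of angle zero \cite{Agmon}. Hence so are $\Lambda:=(1-\Delta_\Sigma)^{1/2}$ and $\Lambda^3$ \cite[Section 3.1]{Haase}.

\item[(N2)] For $s>0$ and $1<\ell<\infty$, the space $D^s_\ell:=(L_q(\Sigma),D(\Lambda^k))_{s/k,\ell}$ does not depend on the integer $k>s$. The map $\Lambda:D^{s+1}_\ell\to D^s_\ell$ is an isomorphism, and $g\mapsto\Lambda e^{-r\Lambda}g$ is bounded from $D^{1-1/q}_q$ to $L_q(\R_+;L_q(\Sigma))$ \cite[Sections 1.14, 1.15]{Triebel}.

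\item[(N3)] By Grisvard's interpolation theorem \cite[Theorem 4.3.3]{Triebel}, applied to $D(\Lambda^4)=\{h\in W^4_q(\Sigma):\partial_\nu h=\partial_\nu\Delta_\Sigma h=0\}$,
\[
D^s_\ell=\begin{cases}B^s_{q\ell}(\Sigma),&0<s<1+1/q,\\ \{h\in B^s_{q\ell}(\Sigma):\partial_\nu h=0\},&1+1/q<s<3+1/q.\end{cases}
\]
\end{itemize}

Since $q<2$, we have $2-1/q<1+1/q$ and $4-1/q<3+1/q$. So (N3) and reiteration give
\begin{equation}\label{scale}
D^{1-1/q}_q=X_0,\qquad D^{2-1/q}_q=Y,\qquad D^{4-1/q}_q=X_1^N,\qquad (X_0,X_1^N)_{1-1/p,p}=X_\gamma^N .
\end{equation}

\subsection{Maximal Regularity}

Let $E_1\into E_0$ be densely embedded Banach spaces and $A\in\B(E_1,E_0)$. We say that $A$ has maximal $L_p$-regularity on $(0,T)$ if $u'+Au=f$, $u(0)=0$, has a unique solution in $W^1_p(0,T;E_0)\cap L_p(0,T;E_1)$ for each $f\in L_p(0,T;E_0)$. We write $A\in\MR_p(E_1,E_0)$ if this holds for all finite $T$. Put $E_\gamma:=(E_0,E_1)_{1-1/p,p}$.

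\begin{itemize}
\item[(M1)] Let $A$ be invertible and sectorial of angle less than $\pi/2$ in a Banach space $E$, and let $0<\theta<1$. Then the part of $A$ in $(E,D(A))_{\theta,q}$ has maximal $L_q$-regularity \cite{DPG}. The class $\MR_p$ does not depend on $p\in(1,\infty)$ \cite{Dore}.

\item[(M2)] For $A\in\MR_p$ there is $\eps_0>0$ such that $A+A'\in\MR_p$ whenever $|A'u|_{E_0}\le\eps_0|u|_{E_1}+C|u|_{E_0}$ for some $C$. This is a Neumann series on short time intervals; see \cite{Dore}.

\item[(M3)] Let $V\subset E_\gamma$ be open, let $(A,F):V\to\B(E_1,E_0)\times E_0$ be locally Lipschitz, and let $A(V)\subset\MR_p$. Then for $u_0\in V$ the problem $u'+A(u)u=F(u)$, $u(0)=u_0$, has a solution in $W^1_p(0,\tau;E_0)\cap L_p(0,\tau;E_1)\cap C([0,\tau];V)$ for some $\tau>0$. Two such solutions agree on their common interval. See \cite{CL} and \cite[Theorem 5.1.1]{PS}.

\item[(M4)] If $A\in\MR_p$, then $-A$ generates an analytic semigroup. If moreover $\sigma(A)\subset\{\operatorname{Re}z>0\}$, then $A$ has maximal $L_p$-regularity on $\R_+$ \cite{Dore}.
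\end{itemize}

By (N1), (N2), \eqref{scale} and (M1),
\begin{equation}\label{model}
2\Lambda^3\in\MR_p(X_1^N,X_0).
\end{equation}

\section{Reduction to a Fixed Reference Surface}

\subsection{Height Functions}

\emph{Curvilinear coordinates} are a smooth diffeomorphism $\Phi$ from $\Sigma\times(-a,a)$ onto a relatively open subset of $\overline\Omega$ with $\Phi(x,0)=x$ and $\partial_r\Phi(x,0)\cdot n_\Sigma>0$. In particular, $\Phi(x,r)\in\partial\Omega$ exactly when $x\in\partial\Sigma$. We set
\[
\Gamma_h:=\{\Phi(x,h(x)):x\in\Sigma\}.
\]
In the parametrization $f=\Phi(\cdot,h)$, the unit normal $n[h]$ of $\Gamma_h$, the inverse metric $g^{ij}[h]$ and
\[
\lambda[h]:=n[h]\cdot\partial_r\Phi(\cdot,h)>0
\]
are coefficients. The normal velocity is $\lambda[h]\partial_th$. The mean curvature is $g^{ij}[h]\,n[h]\cdot\nabla^2_{ij}f$, where $\nabla^2_{ij}$ is the Hessian on $\Sigma$. By the chain rule it equals
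\begin{equation}\label{curv}
K(h)=P(h)h+Q[h],\qquad P(h):=\lambda[h]\,g^{ij}[h]\,\nabla^2_{ij},
\end{equation}
with a coefficient $Q$. Note that $P(0)=\lambda_0\Delta_\Sigma$, where $\lambda_0:=\lambda[0]$.

For $|h|_\infty<a_0$, a \emph{Hanzawa transform} is a map
\[
\Theta_h(\Phi(x,r)):=\Phi\big(x,\psi(r,h(x))\big),
\]
extended to $\overline\Omega$ by the identity. Here $\psi$ is smooth on $(-a,a)\times(-a_0,a_0)$ and satisfies $\partial_r\psi>0$, $\psi(0,s)=s$, $\psi(r,0)=r$, and $\psi(r,s)=r$ for $|r|\ge a_1$, where $a_1<a$. An example is $\psi=r+\chi(r)s$ with a cut-off $\chi$ and small $a_0$. The inverse of the transform used in \cite{ARW} is another.

For $h\in Z$, the map $\Theta_h$ is a $C^1$-diffeomorphism of $\overline\Omega$ taking $\Sigma$ to $\Gamma_h$. By Lemma \ref{prod}(ii), the entries of $D\Theta_h$ and of its inverse multiply $W^1_q(\Omega\setminus\Sigma)$. Hence $\mu\mapsto\eta:=\mu\circ\Theta_h$ is an isomorphism
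\begin{equation}\label{pull}
W^2_q(\Omega\setminus\Gamma_h)\to W^2_q(\Omega\setminus\Sigma),
\end{equation}
with uniform bounds in both directions for small $|h|_Z$. It turns $\nabla$ and $\Delta$ into $\nabla_h:=(D\Theta_h)^{-\top}\nabla$ and $\Delta_h:=\nabla_h\cdot\nabla_h$. By the same lemma,
\begin{equation}\label{lip}
h\mapsto(\nabla_h,\Delta_h)\in\B\big(W^2_q(\Omega\setminus\Sigma),\,W^1_q(\Omega\setminus\Sigma)^n\times L_q(\Omega)\big)
\end{equation}
is Lipschitz near $0\in Z$.

\begin{definition}
A strong solution on $(0,T)$ with initial value $h_0$ is a pair
\[
(h,\eta)\in\E(T)\times L_p(0,T;W^2_q(\Omega\setminus\Sigma))
\]
with $|h|_\infty<a_0$ and $h(0)=h_0$, such that $\Gamma_{h(t)}$ and $\mu=\eta\circ\Theta_h^{-1}$ satisfy \eqref{MS} for almost all $t$.
\end{definition}

For small height functions this notion does not depend on $\Phi$ or $\psi$, by Lemma \ref{change}. We may therefore choose convenient coordinates.

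\subsection{Coordinates Adapted to the Wall}

\begin{lemma}\label{coord}
For every $\eps\in(0,1/2)$ there are curvilinear coordinates with $a\le1$ such that
\begin{equation}\label{adapted}
\partial_\nu\Phi=\nO\circ\Phi\quad\text{on }\partial\Sigma\times(-a,a),\qquad |\partial_r\Phi(\cdot,0)-n_\Sigma|\le\eps\quad\text{on }\Sigma .
\end{equation}
In these coordinates \eqref{MSe} is equivalent to $\partial_\nu h=0$. If it holds, \eqref{MSd} is equivalent to $\nO\cdot\nabla\eta=0$.
\end{lemma}

\begin{proof}
Use the collar coordinates $(y,d)\mapsto y-d\,\nO(y)$, where $y\in\partial\Omega$ and $d\ge0$ is small. Along $\partial\Sigma$ the vector $n_\Sigma$ is tangent to $\partial\Omega$, so it extends to a smooth tangent field on $\partial\Omega$. Regard this field as a field $\xi_0$ on the collar which is independent of $d$ and has no $d$-component. Let $\xi_1$ be any smooth extension of $n_\Sigma$ to $\overline\Omega$, and put
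\[
\xi:=\theta(d)\xi_0+(1-\theta(d))\xi_1,
\]
where $0\le\theta\le1$ is a cut-off equal to $1$ near $0$. Since $\xi_0=n_\Sigma$ on $\partial\Sigma$, we have $|\xi-n_\Sigma|\le\eps$ on $\Sigma$ if the support of $\theta$ is small.

Let $\Phi(x,r)$ be the flow of $\xi$ at time $r$, starting from $x\in\Sigma$. The field is tangent to $\partial\Omega$ and transversal to $\Sigma$, so $\Phi$ defines curvilinear coordinates for small $a$. Near $\partial\Omega$ the flow has the form $(y,d)\mapsto(\phi_r(y),d)$. It therefore preserves $\partial_d=-\nO$, which proves \eqref{adapted}.

On $\partial\Sigma$ the vector $\partial_\nu[\Phi(\cdot,h)]=\nO+\partial_\nu h\,\partial_r\Phi$ is tangent to $\Gamma_h$. Thus
\[
n[h]\cdot\nO=-\lambda[h]\,\partial_\nu h ,
\]
which is the first equivalence. If $\partial_\nu h=0$, applying $\partial_\nu$ to the definition of $\Theta_h$ gives $D\Theta_h\,\nO=\nO\circ\Theta_h$. Hence $\nO\cdot\nabla\eta=(\nO\cdot\nabla\mu)\circ\Theta_h$.
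\end{proof}

In general one cannot take $\eps=0$. If $\partial_r\Phi(\cdot,0)=n_\Sigma$, the linearized angle condition is a Robin condition containing the curvature of the wall; see \cite[Section 3]{GR}.

\section{Maximal $L_p$--$L_q$ Regularity for the Linearization}

In this section $\Phi$ satisfies \eqref{adapted}, so that $|\lambda_0-1|\le\eps$.

\subsection{Extension from the Cylinder}

Let
\[
\W:=\{\eta\in W^2_q(\Omega\setminus\Sigma):\jump\eta=0,\ \nO\cdot\nabla\eta=0\text{ on }\partial\Omega\},\qquad J\eta:=-\jump{n_\Sigma\cdot\nabla\eta}.
\]
Then $J\in\B(\W,X_0)$. By Theorem \ref{ell}, for $f\in L_q(\Omega)$ there is a unique $Rf\in\W$ with $\Delta Rf=f$ in $\Omega\setminus\Sigma$ and $Rf|_\Sigma=0$, and $R$ is bounded. The operators $J$ and $R$ do not depend on $\Phi$.

For $g\in Y$ put $(Ug)(\cdot,r):=e^{-|r|\Lambda}g$. For $r\neq0$ this function lies in $D(\Lambda^2)$, and
\begin{equation}\label{cyl}
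(\partial_r^2+\Delta_\Sigma-1)Ug=0,\qquad \partial_\nu Ug=0,\qquad \jump{\partial_rUg}=-2\Lambda g .
\end{equation}
By (N2) and \eqref{scale}, the norm of $\partial_r^2Ug=\Lambda^2Ug=\Lambda e^{-|r|\Lambda}\Lambda g$ in $L_q(\R_\pm;L_q(\Sigma))$ is at most $C|g|_Y$. So for $I=(0,1)$ and $I=(-1,0)$, the operator $U$ is bounded from $Y$ to
\[
W^2_q(I;L_q(\Sigma))\cap L_q(I;W^2_q(\Sigma))=W^2_q(\Sigma\times I).
\]

Let $G$ be the pull-back of the Euclidean metric under $\Phi$. At $r=0$ it differs from the product metric of $\Sigma\times\R$ by at most $C\eps$. Choose $\chi\in C_0^\infty(-a,a)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, such that the difference is at most $2C\eps$ on $\Sigma\times\operatorname{supp}\chi$. Define
\[
Eg:=(\chi\,Ug)\circ\Phi^{-1},
\]
extended by zero. Then $Eg|_\Sigma=g$, and $E\in\B(Y,\W)$ by \eqref{adapted} and \eqref{cyl}.

\begin{lemma}\label{harm}
The map $\eta\mapsto(\Delta\eta,\eta|_\Sigma)$ is an isomorphism $\W\to L_q(\Omega)\times Y$. The preimage $S_0g$ of $(0,g)$ satisfies
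\begin{equation}\label{DN}
JS_0g=2\lambda_0^{-1}\Lambda g-JR\Delta Eg .
\end{equation}
\end{lemma}

\begin{proof}
The inverse is $(f,g)\mapsto Eg+R(f-\Delta Eg)$. Tangential derivatives of $Eg$ do not jump across $\Sigma$, and the normal component of $\partial_r\Phi(\cdot,0)$ is $\lambda_0$. Hence $\lambda_0JEg=-\jump{\partial_rUg}=2\Lambda g$.
\end{proof}

\subsection{Comparison with the Model Operator}

The principal part of \eqref{MS} at $h=0$ is $\partial_t+A_0$, where
\[
A_0h:=-\lambda_0^{-1}JS_0(\lambda_0\Delta_\Sigma h).
\]

\begin{theorem}\label{maxreg}
If $\eps$ is small enough, then $A_0\in\MR_p(X_1^N,X_0)$.
\end{theorem}

\begin{proof}
Let $h_k\rightharpoonup0$ in $X_1^N$ with $|h_k|_{X_1}\le1$. All sequences below are images of $(h_k)$ under bounded linear maps, so they are weakly null. We write $O(\eps)$ for a sequence whose norms have upper limit at most $C\eps$. Here and below, $C$ is independent of $\eps$, $\Phi$, $\chi$ and $(h_k)$.

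If $v_k\rightharpoonup0$ in $X_0$ or in $Y$, and $m\in C^\infty(\Sigma)$, then in the respective norm
\begin{equation}\label{mult}
\limsup_k|mv_k|\le C|m|_\infty\limsup_k|v_k| .
\end{equation}
To see this, extend $v_k$ to $W^1_q$ or $W^2_q$ on $\Sigma\times(0,1)$ and apply the product rule. Every term containing a derivative of $m$ tends to zero by Rellich's theorem.

Since $h_k\to0$ in $Y$, \eqref{mult} gives
\[
g_k:=-\lambda_0\Delta_\Sigma h_k=\Lambda^2h_k+O(\eps)\quad\text{in }Y.
\]
On both halves of $\Sigma\times(-1,1)$, the functions $u_k:=Ug_k$ therefore satisfy $\limsup|u_k|_{W^2_q}\le C$, and $u_k\to0$ in $W^1_q$. By \eqref{cyl},
\[
(\Delta Eg_k)\circ\Phi=\Delta_G(\chi u_k)-\chi\,(\partial_r^2+\Delta_\Sigma-1)u_k ,
\]
where $\Delta_G$ is the Laplacian of the metric $G$. On the right, the second derivatives of $u_k$ carry factors bounded by $C\eps$, and all other terms tend to zero in $L_q$. The Jacobian of $\Phi$ is at most $C$ on $\Sigma\times\operatorname{supp}\chi$. Hence $\Delta Eg_k=O(\eps)$ in $L_q(\Omega)$. Now \eqref{DN} and \eqref{mult} give
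\[
A_0h_k=2\lambda_0^{-2}\Lambda g_k-\lambda_0^{-1}JR\Delta Eg_k=2\Lambda^3h_k+O(\eps)\quad\text{in }X_0 .
\]

Let $C_0$ be the constant in this last $O(\eps)$. We claim that for some $C_\eps$,
\[
|(A_0-2\Lambda^3)h|_{X_0}\le2C_0\eps|h|_{X_1}+C_\eps|h|_{X_0},\qquad h\in X_1^N .
\]
Otherwise there are $h_k$ with $|h_k|_{X_1}=1$ and $|(A_0-2\Lambda^3)h_k|_{X_0}>2C_0\eps+k|h_k|_{X_0}$. Then $h_k\to0$ in $X_0$, so $h_k\rightharpoonup0$ in the reflexive space $X_1^N$. This contradicts the bound just proved. The theorem follows from \eqref{model} and (M2) as soon as $2C_0\eps\le\eps_0$.
\end{proof}

\section{Nonlinear Well-Posedness}

We can now prove the main result. Since $X_\gamma\into Z$, it applies in particular to initial values that are small in $X_\gamma$.

\begin{theorem}\label{main}
Let $n=2,3$, $3<p<\infty$ and $3/2<q<2$. Fix any curvilinear coordinates and any Hanzawa transform. Then there is $\delta>0$ with the following property. If $h_0\in X_\gamma$, $|h_0|_Z<\delta$, and $\Gamma_{h_0}$ meets $\partial\Omega$ orthogonally, then for some $\tau>0$ problem \eqref{MS} has exactly one strong solution
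\[
h\in W^1_p(0,\tau;X_0)\cap L_p(0,\tau;X_1),\qquad \eta\in L_p(0,\tau;W^2_q(\Omega\setminus\Sigma))
\]
with initial value $h_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: adapted coordinates.} Fix coordinates as in Lemma \ref{coord}, with $\eps$ as in Theorem \ref{maxreg}. By Lemma \ref{harm}, \eqref{lip} and a Neumann series, $\eta\mapsto(\Delta_h\eta,\eta|_\Sigma)$ is an isomorphism $\W\to L_q(\Omega)\times Y$ for small $|h|_Z$, and its inverse is Lipschitz in $h$. Let $S(h)g$ be the preimage of $(0,g)$, and set
\begin{gather*}
N(h)g:=-\lambda[h]^{-1}\,n[h]\cdot\jump{\nabla_hS(h)g},\\
A(h):=-N(h)P(h),\qquad F(h):=N(h)Q[h].
\end{gather*}
By Lemma \ref{prod}(i) and \eqref{lip}, the maps
\[
h\mapsto N(h)\in\B(Y,X_0),\qquad h\mapsto P(h)\in\B(X_1,Y),\qquad h\mapsto Q[h]\in Y
\]
are Lipschitz near $0\in Z$. So for small $\delta_0$, the pair $(A,F)$ is Lipschitz from the open subset
\[
V:=\{h\in X_\gamma^N:|h|_Z<\delta_0\}
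\]
of $X_\gamma^N$ to $\B(X_1^N,X_0)\times X_0$. Since $A(0)=A_0$, Theorem \ref{maxreg} and (M2) give $A(V)\subset\MR_p(X_1^N,X_0)$ after decreasing $\delta_0$.

Let $h\in\E(T)$ with $|h(t)|_Z<\delta_0$ on $[0,T]$. By Lemma \ref{coord}, condition \eqref{MSe} says that $h(t)\in V$, and \eqref{MSb}--\eqref{MSd} then say that $\eta=S(h)K(h)$. This $\eta$ belongs to $L_p(0,T;\W)$, because $K(h)\in L_p(0,T;Y)$ and $S(h)$ is continuous in $t$. By \eqref{curv}, the remaining equation \eqref{MSa} becomes
\begin{equation}\label{QL}
\partial_th+A(h)h=F(h).
\end{equation}
By \eqref{scale} and (M3), this equation has a unique local solution in $V$ for every initial value in $V$.

\emph{Step 2: the given coordinates.} Choose $\delta$ so small that Lemma \ref{change} carries the ball $\{|h|_Z<\delta\}$ into a ball of radius at most $\delta_0$ in the adapted coordinates, on which the lemma also applies in the opposite direction. Then $h_0$ is carried to an element of $V$. Solving \eqref{QL} for a short time and transforming back gives a strong solution $(h,\eta)$ with initial value $h_0$. By continuity we may choose $\tau$ such that $|h(t)|_Z<\delta$ on $[0,\tau]$.

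Let $(h^*,\eta^*)$ be any strong solution on $(0,\tau)$ with the same initial value, and let $t_0$ be maximal with $h=h^*$ on $[0,t_0]$. Suppose that $t_0<\tau$. Then both functions have $Z$-norm less than $\delta$ on some interval $[t_0,t_0+\sigma]$. There they correspond to solutions of \eqref{QL} in $V$ with the same initial value, so they agree. This contradicts the choice of $t_0$. Hence $h=h^*$, and then $\eta=\eta^*$ because the interface determines the potential by Step 1.
\end{proof}

\begin{remark}
The angle condition on $\Gamma_{h_0}$ is necessary, since $h\in C([0,\tau];C^1(\Sigma))$; this is noted in \cite[Section 3]{ARW}. In \cite[Theorem 5.1]{ARW} the compatibility condition is written as $\partial_\nu h_0=0$. The two forms agree in adapted coordinates. In other coordinates they can differ, as the chords parallel to a diameter of a disc show, and then the geometric form is the one to impose.
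\end{remark}

\begin{remark}\label{container}
Apart from Theorem \ref{ell}, we only used that $\partial\Omega$ is smooth near $\partial\Sigma$. So Theorem \ref{main} also holds if $\Omega$ is a container, that is, the product of a bounded smooth domain in $\R^{n-1}$ and a bounded interval, provided $\Sigma$ avoids its edges.
\end{remark}

\section{Convergence to Equilibria}

Let $\Sigma$ be the closure of a bounded smooth domain in $\R^{n-1}$, and let $\Omega=\mathring\Sigma\times(L_1,L_2)$ with $L_1<0<L_2$. The coordinates $\Phi(x,r)=(x,r)$ satisfy \eqref{adapted} for every $\eps$. Here $\lambda[h]=(1+|\nabla h|^2)^{-1/2}$ and $Q=0$, so $F=0$ and small constants are equilibria. The next theorem gives the stability and convergence results of \cite[Section 6]{ARW}, from where we take the eigenvalue computation. Other flat equilibria are reduced to $h=0$ by a vertical translation.

\begin{theorem}
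There are $\delta,\omega,C>0$ such that for every $h_0\in X_\gamma^N$ with $|h_0|_{X_\gamma}\le\delta$ the strong solution exists for all $t\ge0$. If $m$ is the mean value of $h_0$, then $e^{\omega t}(h-m)\in\E(\infty)$ and
\[
|h(t)-m|_{X_\gamma}\le Ce^{-\omega t}|h_0-m|_{X_\gamma},\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
For $h\in V$ the operator $A(h)$ annihilates constants. Its range consists of functions of mean zero. Indeed, $\lambda[h]^{-1}dx$ is the area element of $\Gamma_h$, and $\int_{\Gamma_h}\jump{n_\Gamma\cdot\nabla\mu}=0$ whenever $\mu$ satisfies \eqref{MSc} and \eqref{MSd}. In particular, $h(t)-m$ has mean zero along the flow.

The restriction of $A_0$ to functions of mean zero has maximal regularity and compact resolvent. Let $A_0k=zk$ with $k\ne0$ of mean zero, and put $g=-\Delta_\Sigma k$. Multiplying by $\bar g$ and using Green's formula gives
\[
z\int_\Sigma|\nabla k|^2=\int_\Omega|\nabla S_0g|^2 .
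\]
If the right side vanished, $g$ would be constant. Since $\partial_\nu k=0$, this would force $g=0$ and then $k=0$. So $z>0$, and the spectrum of the restriction lies in $[2\omega,\infty)$ for some $\omega>0$. By (M2) and (M4), $A_0-\omega$ has maximal $L_p$-regularity on $\R_+$ in the spaces of functions of mean zero.

The function $v=e^{\omega t}(h-m)$ solves
\[
\partial_tv+(A_0-\omega)v=(A_0-A(h))v .
\]
Let the closed ball of radius $\rho$ in $X_\gamma^N$ lie in $V$. As long as $|h|_{X_\gamma}\le\rho$ on $[0,T]$, we get
\[
|v|_{\E(T)}+\sup_{[0,T]}|v|_{X_\gamma}\le M|h_0-m|_{X_\gamma}+M\rho\,|v|_{\E(T)},
\]
with $M$ independent of $T$ and $\rho$. Fix $\rho\le1/(2M)$ and absorb the last term. For small $\delta$ it follows that $|h|_{X_\gamma}\le\rho/2$ on $[0,T]$. By continuity, the estimate thus holds on the whole maximal interval of existence $[0,T_*)$. If $T_*$ were finite, we would have $h\in\E(T_*)$ and $h(T_*)\in V$, and (M3) would extend the solution. Hence $T_*=\infty$.
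\end{proof}

\appendix
\section{An Auxiliary Elliptic Problem}

\begin{theorem}\label{ell}
Let $\Omega$ be a bounded smooth domain, or a container as in Remark \ref{container}. For every $f\in L_q(\Omega)$ there is a unique $u\in W^2_q(\Omega\setminus\Sigma)$ with
\[
\Delta u=f\ \text{ in }\Omega\setminus\Sigma,\qquad u=0\ \text{ on }\Sigma,\qquad \nO\cdot\nabla u=0\ \text{ on }\partial\Omega .
\]
Moreover, $|u|_{W^2_q(\Omega\setminus\Sigma)}\le C|f|_{L_q(\Omega)}$.
\end{theorem}

\begin{proof}
It suffices to consider $\Omega^+$. Since $W^1_2\into L_{q'}$, the Lax--Milgram lemma gives a unique weak solution in $\{u\in W^1_2(\Omega^+):u|_\Sigma=0\}$. Since $W^2_q\into W^1_2$, Green's formula shows that a function in $W^2_q(\Omega^+)$ is a solution exactly when it is a weak solution. So we only have to show that $u$ is of class $W^2_q$ near each point of $\overline{\Omega^+}$. The estimate then follows from the closed graph theorem.

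Near a point of $\partial\Sigma$, take collar coordinates $(y_1,y',d)$ in which $\Omega^+$ is given by $d>0$ and $y_1>\beta(y',d)$. The variable $y'$ is absent if $n=2$. Orthogonal contact means that $\partial_d\beta(y',0)=0$. Therefore the doubled region $\{y_1>\beta(y',|d|)\}$ has a $C^{1,1}$ boundary.

In these coordinates the equation reads $\operatorname{div}(b\nabla u)=\tilde f\in L_q$. The matrix $b$ is smooth and positive definite, and it has no entries coupling $y$ and $d$. Extend $u$, $b$ and $\tilde f$ evenly in $d$. Testing with $\varphi(y,d)+\varphi(y,-d)$ shows that the equation holds weakly in the doubled region, where $b$ is now Lipschitz.

Let $D$ be a small bounded $C^{1,1}$ domain which agrees with the doubled region near our point, and let $\zeta$ be a cut-off supported close to that point. Then $\zeta u\in W^1_{2,0}(D)$, and $f_1:=\operatorname{div}(b\nabla(\zeta u))\in L_q(D)$ because $q<2$. On a bounded $C^{1,1}$ domain, a uniformly elliptic operator with continuous leading coefficients, bounded first-order coefficients and no zero-order term maps $W^2_q\cap W^1_{q,0}$ onto $L_q$ \cite[Theorem 9.15]{GT}. So $\operatorname{div}(b\nabla w)=f_1$ has a solution $w\in W^2_q(D)\cap W^1_{q,0}(D)\subset W^1_{2,0}(D)$. By uniqueness of weak solutions, $\zeta u=w$.

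At all other points the same argument applies without the reflection, without the Dirichlet boundary, or without both. At an edge of a container, first reflect evenly across the flat top or bottom.
\end{proof}

\section{Change of Coordinates}

Consider two systems of curvilinear coordinates, each with a Hanzawa transform. A tilde marks the objects belonging to the second one.

\begin{lemma}\label{change}
There are $\delta_1,C>0$ such that for $|h|_Z<\delta_1$ there is a unique $\tilde h$ with $\tilde\Gamma_{\tilde h}=\Gamma_h$, and $|\tilde h|_Z\le C|h|_Z$. If also $h\in X_\gamma$, then $\tilde h\in X_\gamma$. If $(h,\eta)$ is a strong solution with $|h(t)|_Z<\delta_1$ on $[0,T]$, then $\tilde h$ and $\tilde\eta:=\eta\circ\Theta_h^{-1}\circ\tilde\Theta_{\tilde h}$ form a strong solution in the second system.
\end{lemma}

\begin{proof}
For small $|r|$ write $\tilde\Phi^{-1}\Phi(x,r)=(\kappa(x,r),\varrho(x,r))$. Then $\kappa(x,0)=x$ and $\varrho(x,0)=0$. The map $\kappa_h:=\kappa(\cdot,h)$ sends $\partial\Sigma$ into itself and is $C^1$-close to the identity, so it is a diffeomorphism of $\Sigma$. With $T_hu:=u\circ\kappa_h^{-1}$ we have $\tilde h=T_h\varrho(\cdot,h)$.

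The operator $T_h$ is bounded on $L_q(\Sigma)$ and $W^1_q(\Sigma)$. By the chain rule, $\nabla_\Sigma T_hu=T_h(c[h]\nabla_\Sigma u)$ with a matrix-valued coefficient $c$. So Lemma \ref{prod}(ii), for functions independent of $r$, shows that $T_h$ is bounded on $W^2_q(\Sigma)$. By interpolation it is bounded on $X_0$ and $Y$. All these bounds are uniform for $|h|_Z<\delta_1$.

The chain rule also gives $\nabla_\Sigma\tilde h=T_hc_1[h]$ with a coefficient satisfying $c_1[0]=0$. Hence $|\tilde h|_Z\le C|h|_Z$ by Lemma \ref{prod}(i). If $h$ is smooth in $(t,x)$, it gives in addition
\begin{equation}\label{chain}
\nabla_\Sigma^2\tilde h=T_h\big(c_2[h]\nabla_\Sigma^2h+c_3[h]\big),\qquad \partial_t\tilde h=T_h\big(c_4[h]\partial_th\big)
\end{equation}
with coefficients $c_2,c_3,c_4$. Therefore
\[
|\tilde h|_{X_1}\le C(1+|h|_{X_1}),\qquad |\partial_t\tilde h|_{X_0}\le C|\partial_th|_{X_0}.
\]

Now let $h\in\E(T)$ with $|h(t)|_Z<\delta_1$ on $[0,T]$, and approximate it in $\E(T)$ by smooth functions $h_k$. Then $\tilde h_k$ is bounded in the reflexive space $\E(T)$ and converges uniformly to $\tilde h$. Thus $\tilde h\in\E(T)$. Every element of $X_\gamma$ with $Z$-norm less than $\delta_1$ is the initial value of such an $h$ for small $T$, which proves the claim on $X_\gamma$.

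The second identity in \eqref{chain} says that both descriptions give the same normal velocity. It passes to the limit in $L_p(0,T;L_q(\Sigma))$. The other equations in \eqref{MS} involve only $\Gamma(t)$ and $\mu(t)$, which are unchanged. Finally, \eqref{pull} gives $|\tilde\eta(t)|_{W^2_q}\le C|\eta(t)|_{W^2_q}$. The change of variables is strongly continuous in $t$ on $L_q(\Omega)$. So $\tilde\eta$ is measurable with values in $L_q(\Omega)$, and by Pettis' theorem also with values in $W^2_q(\Omega\setminus\Sigma)$.
\end{proof}

\end{document}
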